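\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\pico}{\pi_{\mathrm{co}}}
\newcommand{\dco}{\delta_{\mathrm{co}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exco}{\mathrm{ex}_{\mathrm{co}}}
\newcommand{\tw}{\mathrm{tw}}

\title{Zero $\ell$-degree Tur\'an density can be approached\\ as slowly as any iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s proved that a $k$-graph of Tur\'an density zero is partite and has Tur\'an number $O(n^{k-\varepsilon})$. The structural half of this theorem was recently extended to $\ell$-degree Tur\'an densities, by Yang, Fang and Chen and by King, Piga, Sales and Sch\"ulke for $3$-graphs, and by Lin and Zhou in general. We show that the quantitative half fails for every $\ell\ge2$, and we find what replaces it for $3$-graphs. Let $\log_{(h)}$ be the $h$-fold iterated logarithm. For all $k>\ell\ge2$ and $h\ge1$, there is a $k$-graph $F$ with $\pi_\ell(F)=0$ and $\ex_\ell(n,F)\ge n^{k-\ell}/\log_{(h)}n$. Every level occurs: an explicit $3$-graph $F_h$ on $3h+2$ vertices satisfies
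\[
\exco(n,F_h)=n/(\log_{(h)}n)^{1+o(1)},
\]
and $F_1$ is the tight $5$-cycle minus an edge. Conversely, every $m$-vertex $3$-graph $F$ of codegree Tur\'an density zero satisfies $\exco(n,F)=O(n/\log_{(4m)}n)$.

\vskip 2mm
\noindent\textbf{Keywords.} Codegree Tur\'an number; $\ell$-degree Tur\'an density; layered hypergraph; iterated logarithm
\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph, and let $1\le\ell<k$. We write $\delta_\ell(H)$ for the least number of edges containing an $\ell$-set of vertices. The largest value of $\delta_\ell(H)$ among $F$-free $k$-graphs on $n$ vertices is denoted by $\ex_\ell(n,F)$, and the $\ell$-degree Tur\'an density of $F$ is
\[
\pi_\ell(F)=\lim_{n\to\infty}\ex_\ell(n,F)\Big/\binom{n-\ell}{k-\ell}.
\]
The limit exists~\cite{LM,MZ} and is non-increasing in $\ell$. For $\ell=1$ it is the Tur\'an density $\pi(F)$. For $\ell=k-1$ we speak of the codegree and write $\dco$, $\exco$ and $\pico$. In a $3$-graph, $N(x,y)$ is the set of vertices that form an edge with $x$ and $y$.

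The model for the study of zero densities is the following theorem, in which $\ex(n,F)$ is the ordinary Tur\'an number.

\begin{theorem}[Erd\H{o}s~\cite{E}]\label{thm:erdos}
A $k$-graph $F$ has $\pi(F)=0$ if and only if it is $k$-partite. In that case $\ex(n,F)=O(n^{k-\varepsilon})$ for some $\varepsilon=\varepsilon(F)>0$.
\end{theorem}

For $\ell\ge2$, many more hypergraphs have density zero. Piga, Sales and Sch\"ulke~\cite{PSS} proved that $\pico(C_t^-)=0$ for all $t\ge5$, where $C_t^-$ is the $3$-uniform tight cycle of length $t$ minus an edge. To describe all such $3$-graphs, Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY} introduced the following notion. For a labelling $f:V(F)\to\mathbb N$, let $f(e)$ be the multiset of labels on the edge $e$. We call $f$ a \emph{layered function} if
\begin{itemize}
\item[(A1)] the largest label on each edge occurs only once on it, and
\item[(A2)] $f(e)$ is determined by $\max f(e)$.
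\end{itemize}
A $3$-graph with such a labelling is \emph{layered}. It then also has a layered function with the further property~\cite{DLLWY,YFC} that
\begin{itemize}
\item[(A3)] $f(e)=f(e')$ whenever these multisets share two elements.
\end{itemize}
A \emph{vanishing order} is a linear order of $V(F)$ in which each pair of vertices takes the same two positions in all edges containing it. Reiher, R\"odl and Schacht~\cite{RRS} showed that such an order exists exactly when the uniform Tur\'an density is zero. The characterization below was conjectured and partly proved in~\cite{DLLWY}. It was completed by Yang, Fang and Chen~\cite{YFC} and, independently, by King, Piga, Sales and Sch\"ulke~\cite{KPSS}.

\begin{theorem}[\cite{DLLWY,KPSS,RRS,YFC}]\label{thm:known}
A $3$-graph $F$ has $\pico(F)=0$ if and only if it is layered and has a vanishing order.
\end{theorem}

Lin and Zhou~\cite{LZ} have since characterized $\pi_\ell(F)=0$ for all $k$ and $\ell$, using the density Hales--Jewett theorem; see also~\cite{DHJLL}. The first half of Theorem~\ref{thm:erdos} thus has a complete $\ell$-degree analogue.

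In this paper we study the second half: if $\pi_\ell(F)=0$, how small must $\ex_\ell(n,F)$ be? To our knowledge, no example without a power saving was known. Logarithms are to base $2$, and $\log_{(h)}$ is the $h$-fold iterate. Its inverse is the tower function, given by $\tw_0(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$. Our first result shows that no fixed iterated logarithm can be saved.

\begin{theorem}\label{thm:all}
For all $k\ge3$ and $h\ge1$ there is a $k$-graph $F$ such that, for every $2\le\ell\le k-1$ and all large $n$,
\[
\pi_\ell(F)=0\qquad\text{and}\qquad \ex_\ell(n,F)\ge\frac{n^{k-\ell}}{\log_{(h)}n}.
\]
\end{theorem}

For $3$-graphs, each level of this hierarchy is the true rate of a small example. Let $F_h$ have vertices $u,v$ together with disjoint triples $T_i=\{a_i,b_i,c_i\}$ for $1\le i\le h$. Its edges are
\[
a_1b_1u,\quad a_1c_1u,\quad a_1c_1v,\quad b_1c_1v,
\]
and
\[
a_ib_ic_{i-1},\quad a_ic_ib_{i-1},\quad b_ic_ia_{i-1}\qquad(2\le i\le h).
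\]
Note that $F_1=C_5^-$.

\begin{theorem}\label{thm:exact}
For every $h\ge1$ there are $c,C>0$ such that, for all large $n$,
\[
\frac{c\,n}{\log_{(h)}n}\le\exco(n,F_h)\le\frac{C\,n\log_{(h+1)}n}{\log_{(h)}n}.
\]
\end{theorem}

Conversely, no $3$-graph of density zero escapes the hierarchy.

\begin{theorem}\label{thm:upper}
If $F$ is a $3$-graph on $m$ vertices with $\pico(F)=0$, then $\exco(n,F)=O(n/\log_{(4m)}n)$.
\end{theorem}

Since $F_h$ has $3h+2$ vertices, the number of logarithms needed for $m$-vertex $3$-graphs is $\Theta(m)$.

A $3$-graph is \emph{tightly connected} if it has no isolated vertices and any two edges are joined by a sequence of edges in which consecutive ones share a pair. For these $3$-graphs our arguments give a complete trichotomy.

\begin{corollary}\label{cor:tight}
Let $F$ be a tightly connected $3$-graph. There is $\varepsilon>0$ such that the following hold for large $n$.
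\begin{enumerate}
\item[(1)] If $F$ is tripartite, then $\exco(n,F)\le n^{1-\varepsilon}$.
\item[(2)] If $F$ is not tripartite, but is layered and has a vanishing order, then
\[
n/(8\log n)\le\exco(n,F)\le n/(\log n)^{\varepsilon}.
\]
\item[(3)] In all other cases, $\exco(n,F)\ge\varepsilon n$.
\end{enumerate}
\end{corollary}

Case (2) contains $C_t^-$ for every $t\ge5$ not divisible by $3$. Related classifications of Ramsey numbers of $3$-graphs appear in~\cite{BFS,CFG}.

The idea behind the lower bounds is as follows. Each vertex receives coordinates $\kappa_0,\dots,\kappa_h$, each with exponentially more values than the previous one. The first has about $\log_{(h)}n$ values, and the last is the vertex itself. A neighbor $z$ of a pair $x,y$ must separate $\kappa_j(x)$ from $\kappa_j(y)$ by a test that depends only on $\kappa_{j-1}(z)$. This costs only a constant factor in the codegree. In a copy of $F_h$, it forces the vertices of $T_1$ to agree in $\kappa_1$, then those of $T_2$ to agree in $\kappa_2$, and so on, until distinct vertices would have to coincide. The exponential gain per step is in the spirit of the Erd\H{o}s--Hajnal stepping-up lemma~\cite{EHR}, and the labelled trees of~\cite{YFC} control the way in which $F_h$ can be embedded. For Theorem~\ref{thm:upper} we embed $F$ layer by layer, as in~\cite{DLLWY,LZ}. The new ingredient is a selection lemma whose tower height does not depend on the size of the pattern being selected.

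\section{Separating maps, layered functions and common neighborhoods}

We write $[n]=\{1,\dots,n\}$. The first lemma provides the tests mentioned above.

\begin{lemma}\label{lem:sep}
Let $d\ge2$, let $U$ be a finite set with $|U|\ge2$, and let $s\ge8(d+1)\log|U|$ be an integer. There is a map $\psi:U\times[s]\to[d(d-1)]$ such that, for every set of at most $d$ elements of $U$, the function $\psi(\cdot,c)$ is injective on that set for at least $s/4$ values of $c$.
\end{lemma}

\begin{proof}
Choose all values of $\psi$ independently and uniformly. For a fixed set, each $c$ succeeds independently with probability at least $1/2$. By Hoeffding's inequality, fewer than $s/4$ values succeed with probability at most $e^{-s/8}\le|U|^{-d-1}$. There are at most $|U|^d$ nonempty sets to consider.
\end{proof}

We write $xy\to z$ for an edge $xyz$ in which $z$ has been chosen as the \emph{head}. The next statement is the case $k=3$ of Lemmas 2 and 3 of~\cite{YFC}, combined with the topological ordering in the proof of Lemma 1 there. The elements of $\mathcal C$ are their labelled trees.

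\begin{lemma}[Yang, Fang and Chen~\cite{YFC}]\label{lem:trees}
For every $m\ge3$ there are a finite set $\mathcal C$ and a symmetric map $g:\mathcal C^2\to\mathcal C$, with $g(A,B)\notin\{A,B\}$ for all $A,B$, that have the following property. Let $G$ be a $3$-graph on at most $m$ vertices with a head chosen in each edge. Suppose that some $\chi:V(G)\to\mathcal C$ satisfies $\chi(z)=g(\chi(x),\chi(y))$ for every edge $xy\to z$. Then $G$ has a layered function under which the head of each edge has the largest label on that edge.
\end{lemma}

The layered functions of $F_h$ are almost rigid.

\begin{lemma}\label{lem:rigid}
Let $h\ge2$, let $f$ be a layered function of $F_h$, and take the vertex of largest label in each edge as its head. Then $u$ and $v$ are the heads of the edges containing them. For $2\le i\le h-1$, the edges between $T_i$ and $T_{i-1}$ have their heads in $T_{i-1}$. For $i=h$, either the same is true, or we can write $T_h=\{x_1,x_2,x_3\}$ and $T_{h-1}=\{z_1,z_2,z_3\}$ so that these edges are
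\begin{equation}\label{eq:tilt}
x_1x_2\to z_3,\qquad x_1z_2\to x_3,\qquad x_2z_1\to x_3.
\end{equation}
\end{lemma}

\begin{proof}
Call $T_i$ \emph{flat} if its three labels are equal. Call it \emph{tilted} if its labels are $\beta,\beta,\mu$ and there is $\alpha$ with $\beta<\alpha<\mu$ such that both $\{\beta,\beta,\alpha\}$ and $\{\beta,\alpha,\mu\}$ are label multisets of edges. The lemma follows from three claims by induction on $i$.

\smallskip
\emph{Claim 1. Either $T_1$ is tilted, or it is flat and $u,v$ are the heads of their edges.}

Write $a,b,c$ for $a_1,b_1,c_1$, and take a vertex of largest label among $a,b,c,u,v$. It is the head of each edge of $F_1$ containing it. Exchanging $a$ with $c$ and $u$ with $v$ is an automorphism of $F_1$, so we may assume that this vertex is $u$, $a$ or $b$.

If it is $u$, then (A2) gives $f(b)=f(c)=:\beta$. By (A1) for $bcv$, we have $\alpha:=f(v)>\beta$. Now consider $acv$. If $f(a)<\alpha$, then (A2) gives $f(a)=\beta$, so $T_1$ is flat and the heads are as claimed. Otherwise $f(a)>\alpha$ by (A1), and $T_1$ is tilted.

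If it is $a$, then (A2) gives $f(b)=f(c)$ and $f(u)=f(v)$. The edge $bcv$ shows that $f(v)>f(b)$, so $T_1$ is tilted.

If it is $b$, then $\{f(a),f(u)\}=\{f(c),f(v)\}$. If $f(a)=f(v)$ and $f(u)=f(c)$, then (A1) for $acu$ and $acv$ gives both $f(a)>f(c)$ and $f(c)>f(a)$. Hence $f(a)=f(c)<f(u)=f(v)$, and $T_1$ is tilted.

\smallskip
In the other two claims, write $T_{i-1}=\{z_1,z_2,z_3\}$ and $T_i=\{x_1,x_2,x_3\}$, so that the edges between them are $x_1x_2z_3$, $x_1x_3z_2$ and $x_2x_3z_1$.

\smallskip
\emph{Claim 2. If $T_{i-1}$ is flat, then either $T_i$ is flat and the three heads lie in $T_{i-1}$, or $T_i$ is tilted and \eqref{eq:tilt} holds after renumbering.}

Let $\alpha$ be the label on $T_{i-1}$, and let $\mu=f(x_3)$ be the largest label on $T_i$. By (A1), $\mu\ne\alpha$. If $\mu<\alpha$, then the heads lie in $T_{i-1}$, and $T_i$ is flat by (A2). If $\mu>\alpha$, then $x_3$ is the head of both its edges, so $f(x_1)=f(x_2)$ by (A2). By (A1), the head of the remaining edge is $z_3$.

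\smallskip
\emph{Claim 3. For $2\le i\le h$, the triple $T_{i-1}$ is not tilted.}

Suppose that $z_1,z_2,z_3$ have labels $\beta,\beta,\mu$, with $\alpha$ as in the definition. Put $p_j=f(x_j)$, where we may assume that $p_1\le p_2$. The three edges carry the multisets
\[
E_3=\{p_1,p_2,\mu\},\qquad E_2=\{p_1,p_3,\beta\},\qquad E_1=\{p_2,p_3,\beta\}.
\]
Suppose first that $\max E_3=\mu$. Then $(p_1,p_2)=(\beta,\alpha)$ by (A2), and $p_3>\beta$ by (A1) for $E_2$. If $p_3\le\alpha$, then $E_1$ has maximum $\alpha$ but differs from $\{\beta,\beta,\alpha\}$. If $p_3>\alpha$, then $E_1$ and $E_2$ are different and have the same maximum. Both possibilities contradict (A2).

Hence $p_2>\mu$. By (A1), $p_2>p_1$ and $p_3\ne p_2$. If $p_3>p_2$, then $E_1$ and $E_2$ are again different and have the same maximum. If $p_3<p_2$, then $E_1=E_3$ by (A2), so $p_1=\beta$ and $p_3=\mu$. Then $E_2=\{\beta,\beta,\mu\}$ differs from $\{\beta,\alpha,\mu\}$, which contradicts (A2) once more.
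\end{proof}

We turn to the tools for the upper bounds. Below, $\nu$ denotes the uniform probability measure on whichever finite set is being considered.

\begin{lemma}\label{lem:cs}
Among any $K\ge4q$ sets of measure at least $1/q$, at least $K^2/(8q^2)$ unordered pairs intersect in measure at least $1/(2q^2)$.
\end{lemma}

\begin{proof}
Let the sets be $A_1,\dots,A_K$, and put $\sigma=\sum_a\nu(A_a)\ge K/q\ge4$. By Cauchy--Schwarz, $\sum_{a\ne b}\nu(A_a\cap A_b)\ge\sigma^2-\sigma\ge3K^2/(4q^2)$. The terms smaller than $1/(2q^2)$ contribute at most $K^2/(2q^2)$, and every term is at most $1$.
\end{proof}

The following selection lemma finds one tuple that has a large common neighborhood for all ordered bipartite patterns at once. A direct use of Ramsey's theorem would cost a tower of height about $t$. We use only one round of the Erd\H{o}s--Rado argument~\cite{ER}.

\begin{lemma}\label{lem:select}
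Let $r,t\ge2$ be integers, $R=r^{12^t}$ and $S=2^R$. For all $x<y$ in $[S]$, let $M(x,y)$ be a subset of a finite set $Z$ with $\nu(M(x,y))\ge1/r$. Then there are $x_1<\dots<x_t$ in $[S]$ such that, for every $L\subseteq[t]$,
\begin{equation}\label{eq:pattern}
\nu\Bigl(\bigcap_{p<q,\ p\in L,\ q\notin L}M(x_p,x_q)\Bigr)\ge\frac1R.
\end{equation}
\end{lemma}

\begin{proof}
All tuples in this proof are increasing. Let $\tau=(x_1,\dots,x_i)$, let $y=x_{i+1}>x_i$, and let $1\in L\subseteq[i]$. Define $M_L(\tau,y)$ as the intersection of the sets $M(x_p,x_q)$ with $p<q\le i+1$, $p\in L$ and $q\notin L$. Put
\[
\Pi(\tau,y)=\prod_{1\in L\subseteq[i]}M_L(\tau,y)\subseteq Z^{2^{i-1}}.
\]
Let $\tau x$ be the tuple $\tau$ followed by $x$. Splitting the factors according to whether $i+1\in L$ gives
\begin{equation}\label{eq:rec}
\Pi(\tau x,y)=\bigl(\Pi(\tau,x)\cap\Pi(\tau,y)\bigr)\times\bigl(\Pi(\tau,y)\cap M(x,y)^{2^{i-1}}\bigr).
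\end{equation}
Since $1\in L$ in every factor, we also have
\begin{equation}\label{eq:first}
\Pi(\tau,y)\subseteq M(x_1,y)^{2^{i-1}}.
\end{equation}

Put $q_i=r^{6^{i-1}}$ and $D=q_{t-1}^2$. For a tuple $\tau$ of length $i\le t-1$ and an element $y$ after it, consider the statements
\begin{itemize}
\item[(P1)] $\nu(\Pi(\tau,y))\ge1/q_i$;
\item[(P2)] if $i\ge2$ and $\tau=\tau'x$, then $\nu(\Pi(\tau',x)\cap\Pi(\tau',y))\ge1/(2q_{i-1}^2)$.
\end{itemize}
We choose $D$ elements of $[S]$ one at a time, starting with all of $[S]$ as candidates. At each step, take the least candidate. Classify the other candidates $y$ by the truth values of (P1) and (P2) for all tuples of chosen elements that end in the new element, and keep a largest class. At most $D^t$ tuples are examined in total, and $S\ge(D+1)4^{D^t}$, so some candidate $y^*$ survives. Let $X$ be the set of chosen elements. For every tuple $\tau$ in $X$, the truth values of (P1) and (P2) are now the same for all $y\in X\cup\{y^*\}$ after $\tau$. Call $\tau$ \emph{good} if it satisfies (P1) for these $y$.

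Let $m_1=1$ and $m_{i+1}=q_i^8m_i$. We claim that, for $i\le t-1$, every set of $m_i$ elements of $X$ contains a good $i$-tuple. This is clear for $i=1$. For the step from $i$ to $i+1$, put $q=q_i$ and $K=q^8$, and cut the given set into $K$ consecutive blocks of size $m_i$. Choose a good $i$-tuple $\tau_a$ in the $a$th block, and let $u_a$ be its first element. By Lemma~\ref{lem:cs}, at least $K^2/(8q^2)\ge4qK$ pairs $a<b$ satisfy
\begin{equation}\label{eq:meet}
\nu\bigl(\Pi(\tau_a,y^*)\cap\Pi(\tau_b,y^*)\bigr)\ge1/(2q^2).
\end{equation}
Fix $a$, and consider those $b>a$ for which $\tau_au_b$ fails (P2). The corresponding sets $\Pi(\tau_a,u_b)$ have measure at least $1/q$, since $\tau_a$ is good. Their pairwise intersections have measure less than $1/(2q^2)$, since (P2) fails for every later element. By Lemma~\ref{lem:cs}, there are fewer than $4q$ such $b$.

Hence some pair $a<b$ satisfies \eqref{eq:meet} while $\tau_au_b$ satisfies (P2). Consider \eqref{eq:rec} for $\Pi(\tau_au_b,y^*)$. The first factor has measure at least $1/(2q^2)$ by (P2). So does the second, by \eqref{eq:meet} and by \eqref{eq:first} applied to $\tau_b$. The product has measure at least $1/(4q^4)\ge1/q_{i+1}$, which proves the claim.

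As $m_{t-1}\le D$, there is a good tuple $\tau=(x_1,\dots,x_{t-1})$. Put $x_t=y^*$. The set in \eqref{eq:pattern} contains $M_{L'}(\tau,y^*)$ for $L'=(L\cup\{1\})\setminus\{t\}$, and the latter has measure at least $1/q_{t-1}\ge1/R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

We use the following special case of~\cite[Theorem 1.5]{LZ}, obtained by coloring each pair with the two positions it occupies.

\begin{lemma}[Lin and Zhou~\cite{LZ}]\label{lem:LZ}
Let $F$ be a $k$-graph with a linear order on its vertices. Suppose that each vertex $v$ has a layer $\lambda(v)\in\mathbb N$ and a role $\rho(v)\in[k-2]$, and that $(\lambda,\rho)$ is lexicographically non-decreasing along the order. Suppose also that, writing edges as $v_1<\dots<v_k$,
\begin{itemize}
\item[(B1)] $\lambda(v_2)<\lambda(v_3)=\dots=\lambda(v_k)$, and $\rho(v_{2+i})=i$ for $i\in[k-2]$;
\item[(B2)] the layers and roles of $v_1,\dots,v_k$ are determined by $\lambda(v_k)$;
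\item[(B3)] each pair takes the same two positions in all edges containing it.
\end{itemize}
Then $\pi_2(F)=0$.
\end{lemma}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:all}]
We find $F$ with $\pi_2(F)=0$ and $\exco(n,F)=\Omega(n/(\log_{(h)}n)^2)$. This suffices. Indeed, $\pi_\ell\le\pi_2$ for $\ell\ge2$, and every $n$-vertex $k$-graph has $\delta_\ell=\Omega(n^{k-1-\ell}\dco)$. Using $h+1$ in place of $h$ then absorbs the square and the constants.

\smallskip
\emph{The host.} Put $K=(k-1)(k-2)$, $s_h=n$ and $s_{j-1}=\lceil8k\log s_j\rceil$. Thus $s_j=\Theta(\log_{(h-j)}n)$ for $j<h$. For $j\in[h]$, let $\psi_j:[s_j]\times[s_{j-1}]\to[K]$ be given by Lemma~\ref{lem:sep} with $d=k-1$. Distribute the vertex set $[n]$ as evenly as possible among the cells of
\[
[k]\times[s_0]\times\prod_{j=0}^{h-1}[s_j].
\]
Denote the coordinates of $x$ by $\chi(x),\eta(x),\kappa_0(x),\dots,\kappa_{h-1}(x)$, and put $\kappa_h(x)=x$. There are only $(\log n)^{O(1)}$ cells, so each contains at least half the average number of vertices.

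For each $(k-1)$-set $B$, fix a value $\chi_B\in[k]\setminus\chi(B)$ and an index $c_B\in[s_0]$ such that $\psi_1(\cdot,c_B)$ is injective on the set $\kappa_1(B)$. Call $z$ a \emph{head for $B$} if
\[
\chi(z)=\chi_B,\qquad \kappa_0(z)=c_B,\qquad \eta(z)\equiv\sum_{x\in B}\kappa_0(x)\pmod{s_0},
\]
and $\psi_j(\cdot,\kappa_{j-1}(z))$ is injective on $\kappa_j(B)$ for every $j\in[h]$. Let $H$ consist of all sets $B\cup\{z\}$ in which $z$ is a head for $B$. The condition for $j=1$ follows from the choice of $c_B$. The conditions for $j\ge2$ concern different coordinates of $z$, and each allows at least a quarter of the values. Hence
\[
\dco(H)\ge\frac{n}{2k\,4^{h-1}s_0^2}=\Omega\bigl(n/(\log_{(h)}n)^2\bigr).
\]

\emph{The forbidden $k$-graph.} For $0\le i\le h$ and $t\ge2$, we construct a $k$-graph $G_i(t)$ with a set of \emph{roots} such that
\begin{itemize}
\item[(i)] $G_i(t)$ satisfies the hypotheses of Lemma~\ref{lem:LZ}, and the roots form its lowest layer and all have role $1$;
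\item[(ii)] in every copy of $G_i(t)$ in $H$, some $t$ roots have the same value of $\kappa_i$.
\end{itemize}
Since $\kappa_h$ is injective, $H$ contains no copy of $F=G_h(2)$, as required.

The $k$-graph $G_0(t)$ has $kt$ roots, a further set $A$ of $k-1$ vertices, and the edges $A\cup\{z\}$ for all roots $z$. For (i), put the roots in layer $1$, one vertex of $A$ in layer $2$, and the rest of $A$ in layer $3$ with distinct roles. For (ii), choose a head in each edge of a copy. There are $t$ edges whose heads are either all roots or all the same vertex $w\in A$. In the first case, their roots have $\kappa_0=c_A$. In the second case, $\eta(w)$ and $A$ determine the value of $\kappa_0$ at their roots.

For $i\ge1$, put $T=tkK^{k-2}$, and take $k-2$ disjoint copies of $G_{i-1}(\binom T2)$. For every choice of sets $Z^1,\dots,Z^{k-2}$, where $Z^\rho$ consists of $\binom T2$ roots of the $\rho$th copy, do the following. Add a new set $Y$ of $T$ vertices, index each $Z^\rho$ as $\{z^\rho_e:e\in\binom Y2\}$, and add the edges
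\[
e\cup\{z^1_e,\dots,z^{k-2}_e\}\qquad\text{for } e\in\tbinom Y2.
\]
The result is $G_i(t)$, and its roots are the vertices of all the sets $Y$.

For (i), put the new roots in layer $1$, and put the old roots of the $\rho$th copy in layer $2$ with role $\rho$. The remaining layers follow copy by copy, and the order within each copy is kept. Conditions (B1) and (B2) are immediate. No pair in a new edge lies in an old edge. Such a pair either lies in only one edge, or joins old roots from two different copies and so has fixed positions. This gives (B3).

For (ii), consider a copy in $H$. By induction, there is a choice of $Z^1,\dots,Z^{k-2}$ such that $\kappa_{i-1}$ takes a constant value $c_\rho$ on each $Z^\rho$. By the choice of $T$, some $t$ vertices $y$ of the corresponding set $Y$ agree in $\chi(y)$ and in all the values $\psi_i(\kappa_i(y),c_\rho)$. Let $e=\{y,y'\}$ be two of them, and consider the edge added for $e$. A head differs in $\chi$ from the rest of its edge, so the head of this edge is some $z_e^\rho$. Then $\psi_i(\cdot,c_\rho)$ is injective on $\{\kappa_i(y),\kappa_i(y')\}$, and therefore $\kappa_i(y)=\kappa_i(y')$.
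\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

We begin with a construction that handles $h=1$. Its cyclic arrangement of three parts is also used in~\cite{DLLWY}.

\begin{lemma}\label{lem:cyclic}
For large $n$ there is an $n$-vertex $3$-graph with minimum codegree at least $n/(8\log n)$ in which every tightly connected subgraph is tripartite.
\end{lemma}

\begin{proof}
Put $r=\lceil\log n\rceil$, and split the vertices evenly into parts $A_i$ for $i\in\mathbb Z_3$. In each part, color the vertices as evenly as possible with the colors in $[r]$. Also give the vertices of each part distinct words in $\{0,1\}^r$ that, with at most one exception, come in complementary pairs. For each pair $xy$ inside a part, independently choose a uniformly random coordinate $\varphi(xy)$ in which their words differ. The edges are the triples $xyz$ with $x,y\in A_i$ and $z\in A_{i+1}$ such that $z$ has color $\varphi(xy)$.

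A pair inside a part has codegree at least $n/(4r)$. Let $x\in A_i$, and let $z\in A_{i+1}$ have color $c$. At least $n/6-2$ vertices of $A_i$ differ from $x$ in coordinate $c$, and each lies in $N(x,z)$ independently with probability at least $1/r$. By Chernoff's inequality, with high probability all codegrees are at least $n/(7r)$.

Two edges sharing a pair have the same index $i$ and the same color $c$. A tightly connected subgraph is therefore tripartite: one class lies in $A_{i+1}$, and the other two are given by coordinate $c$ on $A_i$.
\end{proof}

\begin{proof}[\bfseries Proof of the lower bound in Theorem~\ref{thm:exact}]
The $3$-graph $F_1$ is tightly connected. It is not tripartite, since $a_1b_1u$ and $a_1c_1u$ would put $b_1$ and $c_1$ in the same class. Lemma~\ref{lem:cyclic} thus settles $h=1$.

Let $h\ge2$. Take $\mathcal C$ and $g$ from Lemma~\ref{lem:trees} with $m=3h+2$. Let $\mathcal M$ be the family of two-element multisets from $\mathcal C\times[2]$, and put $W=\mathcal C\times2^{[h]}\times\mathcal M$. The size of $W$ depends only on $h$. Set $s_h=n$ and $s_{j-1}=\lceil24\log(|W|s_j)\rceil$, so that $s_0=\Theta(\log_{(h)}n)$. For $j\in[h]$, let $\psi_j:(W\times[s_j])\times[s_{j-1}]\to[2]$ be given by Lemma~\ref{lem:sep} with $d=2$.

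Distribute $[n]$ as evenly as possible among the cells of $W\times\prod_{j=0}^{h-1}[s_j]$. Denote the coordinates of $x$ by $w(x),\kappa_0(x),\dots,\kappa_{h-1}(x)$, and put $\kappa_h(x)=x$. Let $\chi(x)\in\mathcal C$ be the first entry of $w(x)$. Define
\[
\theta_j(x)=(w(x),\kappa_j(x)),\qquad b(x,y)=\psi_h(\theta_h(x),\kappa_{h-1}(y)).
\]
For distinct $x,y$, let $\Delta_{xy}=\{j\in[h]:\theta_j(x)\ne\theta_j(y)\}$. This set always contains $h$. Put
\[
w_{xy}=\Bigl(g(\chi(x),\chi(y)),\ \Delta_{xy},\ \bigl\{(\chi(x),b(x,y)),\,(\chi(y),b(y,x))\bigr\}\Bigr)\in W.
\]
Fix an index $c_{xy}\in[s_0]$, chosen so that $\psi_1(\theta_1(x),c_{xy})\ne\psi_1(\theta_1(y),c_{xy})$ if $1\in\Delta_{xy}$. Call $z$ a \emph{head for $xy$} if $\theta_0(z)=(w_{xy},c_{xy})$ and
\begin{equation}\label{eq:test}
\psi_j(\theta_j(x),\kappa_{j-1}(z))\ne\psi_j(\theta_j(y),\kappa_{j-1}(z))\qquad\text{for all }j\in\Delta_{xy}.
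\end{equation}
Such a vertex $z$ has $\chi(z)\notin\{\chi(x),\chi(y)\}$. Let $H$ consist of all triples $xyz$ in which $z$ is a head for $xy$. As in the previous section,
\[
\dco(H)\ge\frac{n}{2|W|4^{h-1}s_0}=\Omega(n/\log_{(h)}n).
\]

The key property of $H$ is the following, for $i\in[h]$.
\begin{itemize}
\item[$(*)$] If the three pairs of a triple $T$ have heads with a common value of $\theta_{i-1}$, then $\theta_i$ is constant on $T$.
\end{itemize}
Indeed, these heads have the same $w$, so the three pairs have the same set $\Delta$. They also have the same $\kappa_{i-1}$. If $i\in\Delta$, then \eqref{eq:test} gives a proper $2$-coloring of a triangle, which is impossible.

Suppose that $H$ contains $F_h$, and choose a head in each edge of the copy. By Lemma~\ref{lem:trees}, these heads come from a layered function, so Lemma~\ref{lem:rigid} applies. Both $u$ and $v$ are heads for $a_1c_1$, whence $\theta_0(u)=\theta_0(v)$. Applying $(*)$ for $i=1,\dots,h-1$ in turn, we find that $\theta_{h-1}$ is constant on $T_{h-1}$. Since $\theta_h$ is injective, $(*)$ shows that the last three edges cannot all have their heads in $T_{h-1}$. So they are as in \eqref{eq:tilt}.

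The vertices $z_1,z_2,z_3$ agree in $\chi$ and in $\kappa_{h-1}$. Applying \eqref{eq:test} to $x_1x_2\to z_3$ with $j=h$ gives
\begin{equation}\label{eq:differ}
b(x_1,z_2)=b(x_1,z_3)\ne b(x_2,z_3)=b(x_2,z_1).
\end{equation}
On the other hand, $x_3$ is a head for both $x_1z_2$ and $x_2z_1$. Comparing the last entries of $w_{x_1z_2}=w_{x_2z_1}$, we see that
\[
(\chi(x_1),b(x_1,z_2))\in\bigl\{(\chi(x_2),b(x_2,z_1)),\,(\chi(z_1),b(z_1,x_2))\bigr\}.
\]
The first option contradicts \eqref{eq:differ}. The second contradicts $\chi(z_1)=\chi(z_3)\ne\chi(x_1)$. Hence $H$ is $F_h$-free.
\end{proof}

The upper bound uses nested neighborhoods, as in the classical bound on multicolor Ramsey numbers of triangles. An iteration of a similar kind underlies the proof of $\pico(C_5^-)=0$ in~\cite{PSS}.

\begin{proof}[\bfseries Proof of the upper bound in Theorem~\ref{thm:exact}]
Let $n$ be large, put $r=\lfloor\log_{(h)}n/(10\log_{(h+1)}n)\rfloor$, and let $H$ be an $n$-vertex $3$-graph with $\dco(H)\ge2(h+1)n/r$. We show that $H$ contains $F_h$. By Chernoff's inequality, there is a partition $V(H)=V_0\cup\dots\cup V_h$ such that every set $N_i(x,y)=N(x,y)\cap V_i$ has size at least $n/r$.

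Put $s_1=(2r)^{r+1}$ and $s_{i+1}=2^{s_i^7}$. Then $s_{i+1}^8\le2^{s_i^8}$, and so
\[
rs_h\le s_h^8\le\tw_h\bigl(8(r+1)\log(2r)\bigr)\le n.
\]
Call a triple in $V_i$ \emph{good} if it plays the role of $T_i$ in a copy of $F_i$ with $u,v\in V_0$ and $T_j\subseteq V_j$ for all $j\le i$. We prove by induction that every set $X$ of $s_i$ vertices of $V_i$ contains a good triple. This suffices, because $|V_h|\ge n/r\ge s_h$.

Let $i=1$ and $X_0=X$. For $j=1,\dots,r+1$, pick $x_j\in X_{j-1}$. By averaging, there is $z_j\in V_0$ such that
\[
X_j=\{y\in X_{j-1}\setminus\{x_j\}:z_j\in N(x_j,y)\}
\]
has size at least $(|X_{j-1}|-1)/r\ge|X_{j-1}|/(2r)$. Take $y\in X_{r+1}$. The $r+1$ sets $N_0(x_j,y)$ each have size at least $n/r$, and $n>r\binom{r+1}2$. Hence two of them, with indices $j<j'$, share at least two vertices. Let $v\ne z_j$ be a shared vertex. Then $(a_1,b_1,c_1,u)=(x_j,x_{j'},y,z_j)$, together with $v$, gives a copy of $F_1$.

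Now assume the statement for some $i<h$, and put $P=(rs_i)^3$. By averaging over $s_i$-subsets, each set $N_i(x,y)$ contains at least $(n/(rs_i))^3=n^3/P$ good triples. Suppose that a set $X\subseteq V_{i+1}$ of size $s_{i+1}\ge2(2P)^P$ contains no good triple. Starting from $X_0=X$ and $Z_0=V_i$, we construct sets $X_j,Z_j$ for $0\le j\le P$ such that
\[
|X_j|\ge\frac{|X|}{(2P)^j},\qquad |Z_j|\le n-\frac{jn}P,\qquad N_i(x,y)\subseteq Z_j\ \text{ for all distinct }x,y\in X_j.
\]
For $j=P$ this is impossible, since $|X_P|\ge2$ and $Z_P$ is empty.

Given $X_j$ and $Z_j$, fix $x\in X_j$. For distinct $z,z'\in Z_j$, put
\[
Y(z,z')=\{y\in X_j\setminus\{x\}:z,z'\in N(x,y)\},\qquad D(z,z')=\{z''\in Z_j:zz'z''\text{ is good}\}.
\]
The sum of $|Y(z,z')||D(z,z')|$ over all ordered pairs is at least $(|X_j|-1)n^3/P$. So for some pair the sets $Y=Y(z,z')$ and $D=D(z,z')$ satisfy $|Y||D|\ge(|X_j|-1)n/P$. In particular, $|Y|\ge|X_j|/(2P)$ and $|D|\ge n/P$. If distinct $y,y'\in Y$ had a neighbor $z''\in D$, then the edges $xyz$, $xy'z'$ and $yy'z''$ would make $xyy'$ good. We may therefore take $X_{j+1}=Y$ and $Z_{j+1}=Z_j\setminus D$.
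\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

Let $F$ be a $3$-graph on $m$ vertices with $\pico(F)=0$. By Theorem~\ref{thm:known}, we can fix a vanishing order and a layered function $f:V(F)\to[m]$ satisfying (A3). We call the multisets $f(e)$ \emph{types}.

A \emph{$j$-model} is a $3$-graph with vertex labels in $[j]$ and a linear order on each label class, subject to two conditions.
\begin{itemize}
\item[(M1)] The labels on each edge form a type.
\item[(M2)] There are no edges $xyw$ and $yzw$ in which $x<y<z$ have the same label.
\end{itemize}
The $3$-graph $F$ is an $m$-model, because edges as in (M2) would place $y$ at different positions in two edges containing the pair $yw$.

\begin{lemma}\label{lem:model}
Let $r\ge2$ and $N\ge\max\{r,6\}$ be integers. If $H$ is a $3$-graph on $n\ge\tw_{4j}(N)$ vertices with $\dco(H)\ge n/r$, then $H$ contains every $j$-model with at most $N$ vertices.
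\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $J$ be a $j$-model with at most $N$ vertices, and let $J^-$ be obtained by deleting the vertices of label $j$. If these vertices are isolated, we embed $J^-$ by induction and place them arbitrarily. Otherwise, by (A1) and (A2), all edges containing them have the same type $\{a,b,j\}$, where $a\le b<j$. Let $W$ be the set of vertices of label $a$ or $b$. Put $R=r^{144^N}$ and $S=2^R$, which are the parameters of Lemma~\ref{lem:select} for $t=2N$.

We build a larger $(j-1)$-model $J^*$. Start with vertices $p_1<\dots<p_S$ of label $a$ and $q_1<\dots<q_S$ of label $b$, where $p_i=q_i$ if $a=b$. For every injection of $W$ into these vertices that preserves labels and orders, attach a copy of $J^-$ along this injection, using new vertices for $V(J^-)\setminus W$. Order the new vertices of each label copy by copy.

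Condition (M1) is clear. To check (M2), suppose that $xyw$ and $yzw$ violate it. Since every copy is order-preserving, the two edges come from different copies. Then neither $y$ nor $w$ is new, so both have labels in $\{a,b\}$. Their labels are different by (A1), as $x$ and $y$ have the same label. Thus an edge of $J^-$ carries both labels $a\ne b$, which contradicts (A3). Hence $J^*$ is a $(j-1)$-model. Its order is at most
\[
2S+NS^N\le S^{N+2}\le\tw_3(9N)\le\tw_4(N).
\]
By induction, with $\tw_4(N)$ in place of $N$, we may assume that $J^*\subseteq H$.

Apply Lemma~\ref{lem:select} to the sets $M(i,i')=N(p_i,q_{i'})$ for $i<i'$, and let $i_1<\dots<i_{2N}$ be the resulting indices. Each set in \eqref{eq:pattern} has at least $n/R\ge N$ vertices. We now choose one of the attached copies of $J^-$, and a set $L_w\subseteq[2N]$ for each vertex $w$ of label $j$.

If $a<b$, take the copy that sends the vertices of label $a$ to $p_{i_1},p_{i_2},\dots$ and those of label $b$ to $q_{i_{N+1}},q_{i_{N+2}},\dots$. Put $L_w=[N]$.

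If $a=b$, take the copy that sends $W$ to $p_{i_1},p_{i_2},\dots$. Let $L_w$ be the set of ranks in $W$ of those $x$ that lie in an edge $xyw$ with $x<y$. By (M2), the rank of such a vertex $y$ is never in $L_w$.

In both cases, every vertex of the set in \eqref{eq:pattern} with $L=L_w$ completes all the edges of $J$ at $w$. Each $w$ thus has at least $N$ possible images, and we can choose them greedily to obtain a copy of $J$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:upper}]
For large $n$, apply Lemma~\ref{lem:model} with $j=m$ and $N=r=\lfloor\log_{(4m)}n\rfloor$. It gives $\exco(n,F)<n/r$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:tight}]
Part (1) follows from Theorem~\ref{thm:erdos} and the inequality $\binom n2\exco(n,F)\le3\,\ex(n,F)$. Part (3) follows from Theorem~\ref{thm:known}, and the lower bound in (2) from Lemma~\ref{lem:cyclic}.

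For the upper bound in (2), let $m=|V(F)|$ and regard $F$ as a model. By (A3) and tight connectivity, all edges have the same type. Since $F$ is not tripartite, this type is $\{a,a,j\}$ with $a<j$. Put $r=\lfloor(\log n)^{12^{-m}}\rfloor$, and let $H$ be an $n$-vertex $3$-graph with $\dco(H)\ge n/r$. For $t=m$, the parameters of Lemma~\ref{lem:select} satisfy $R\le\log n$ and $S\le n$. Apply that lemma to any $S$ vertices of $H$, with $M(x,y)=N(x,y)$. Send the vertices of label $a$, in order, to $x_1,x_2,\dots$. As in the last proof of the case $a=b$, every vertex of label $j$ has at least $n/R\ge m$ possible images. Hence $H$ contains $F$.
\end{proof}

\section{Concluding remarks}

The constructions also show that supersaturation under a codegree condition can be of tower type.

\begin{proposition}
For every $h\ge1$ there is $c>0$ such that, for all small $\gamma>0$, there are arbitrarily large $n$-vertex $3$-graphs with minimum codegree at least $\gamma n$ and at most $n^{3h+2}/\tw_h(c/\gamma)$ copies of $F_h$.
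\end{proposition}

\begin{proof}
By Theorem~\ref{thm:exact}, for some $c>0$ and all small $\gamma$ there is an $F_h$-free $3$-graph on $N\ge\tw_h(2c/\gamma)$ vertices with minimum codegree at least $\gamma N$. Take a balanced blow-up on $n$ vertices, and add all triples with at least two vertices in one class. The minimum codegree is at least $\gamma n$. Every copy of $F_h$ has two vertices in one class, so there are at most $\binom{3h+2}2n^{3h+2}/N$ copies.
\end{proof}

Three questions are left open. First, Theorem~\ref{thm:upper} is proved only for $3$-graphs. We do not know whether every $k$-graph with $\pi_\ell(F)=0$ saves some iterated logarithm when $k\ge4$. Second, Corollary~\ref{cor:tight} decides which tightly connected $3$-graphs have a power saving, but we have no such criterion for general $3$-graphs. Third, the bounds in Theorem~\ref{thm:exact} differ by a factor of order $\log_{(h+1)}n$. This gap has the same form as the one between the classical bounds $2^r$ and $r^{O(r)}$ on the $r$-color Ramsey number of a triangle.

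\end{document}
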